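\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}\newcommand{\bG}{\mathbf G}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}\newcommand{\be}{\mathbf e}\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
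\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\cT}{\mathcal T}\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}\newcommand{\fI}{\mathfrak I}
\newcommand{\rng}{\operatorname{range}}\newcommand{\spn}{\operatorname{span}}
\newcommand{\Diag}{\operatorname{Diag}}

\title{Canonical polyadic decomposition of third-order tensors:\\
uniqueness under Condition U and algebraic computation\\ up to almost maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domanov and De Lathauwer showed that the canonical polyadic decomposition (CPD) of an
$I\times J\times K$ tensor with $R$ terms is unique, and reduces to generalized eigenvalue
decomposition, if a Khatri-Rao product of compound matrices has full column rank. The order of the
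compound matrices is dictated by the $k$-rank of the third factor matrix $\bC$. We replace the
$k$-rank by the rank $r_{\bC}$, and the compound matrix condition by the weaker Condition U. The
uniqueness part answers a question of Lovitz and Petrov. If $R-r_{\bC}$ is bounded and the first two
factor matrices are generic, then our algorithm runs in polynomial time for all
$R\le(1-\varepsilon)IJ$. This range is asymptotically optimal. Even for $r_{\bC}=R$, the previous
guarantee was $R\le(\frac12-o(1))IJ$. We also show that under Condition U alone the computation is
NP-hard with respect to randomized reductions.
\end{abstract}

\noindent\textbf{Key words.} canonical polyadic decomposition, uniqueness, compound matrix,
determinantal ideal, matrix pencil

\noindent\textbf{AMS subject classifications.} 15A69, 15A23, 68Q17

\section{Introduction}
\subsection{Basic notations and terminology}
The field $\FF$ is arbitrary in statements about uniqueness and equals $\CC$ in statements about
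computation. For a matrix $\bA$ we write $r_{\bA}$ for the rank, $k_{\bA}$ for the largest $k$ such
that any $k$ columns are linearly independent, and $\mathcal C_m(\bA)$ for the matrix of all
$m\times m$ minors. The Khatri-Rao (columnwise Kronecker) product is $\odot$. The number of nonzero
entries of a vector $\bd$ is $\omega(\bd)$. For an index set $S$, the vector $\bd|_S$ is obtained by
setting the entries outside $S$ to zero, and $d^S:=\prod_{i\in S}d_i$.

Let $R\ge2$, and let $\bA\in\FF^{I\times R}$, $\bB\in\FF^{J\times R}$, $\bC\in\FF^{K\times R}$ have
columns $\ba_i$, $\bb_i$, $\bc_i$. We write
\[
\cT=[\bA,\bB,\bC]_R:=\sum_{i=1}^R\ba_i\circ\bb_i\circ\bc_i .
\]
The least possible number of terms is the rank $r_{\cT}$, and a decomposition with $r_{\cT}$ terms is
a \emph{canonical polyadic decomposition} (CPD). It is \emph{unique} if its terms are determined up to
their order. We put
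\[
\bM(\bd):=\bA\Diag(\bd)\bB^T=\sum_{i=1}^Rd_i\,\ba_i\bb_i^T .
\]
The linear combination of the frontal slices of $\cT$ with coefficient vector $\bx$ is
$\bM(\bC^T\bx)$. We call it a \emph{slice mixture}. A property holds for \emph{generic} $\bA,\bB$ if it
holds on a nonempty Zariski open set, and hence for almost all real and almost all complex $\bA,\bB$.

\subsection{Problem statement}
We are given $\cT$ and $R$, without noise, and want to recover the rank-$1$ terms. As in \cite{DL14},
an algorithm is \emph{algebraic} if it uses arithmetic operations, linear systems, and the generalized
eigenvalue decomposition (GEVD) of matrix pencils. It may draw random vectors from continuous
distributions, and must succeed with probability one. A GEVD of size $L$ is counted as $L^{O(1)}$
operations, as in \cite{JLV,Sivan}. Real tensors are regarded as complex ones.

We ask which hypotheses on $\bA,\bB,\bC$ such an algorithm needs, and how large $R$ can be if it is to
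run in polynomial time.

\subsection{Previous results on uniqueness and algebraic algorithms}
Consider the following two conditions, for $2\le m\le R$:
\begin{gather}
\mathcal C_m(\bA)\odot\mathcal C_m(\bB)\ \text{ has full column rank},\tag{$\mathrm C_m$}\\
r_{\bM(\bd)}\ge\min(\omega(\bd),m)\quad\text{for all }\bd\in\FF^R .\tag{$\mathrm U_m$}
\end{gather}
Our starting point is the main result of Domanov and De Lathauwer. It covers Kruskal's condition
$k_{\bA}+k_{\bB}+k_{\bC}\ge2R+2$ \cite{Kruskal}.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{DL14}}]\label{th:DL}
Let $\cT=[\bA,\bB,\bC]_R$ and $n:=R-k_{\bC}+2$. If $(\mathrm C_n)$ holds, then $r_{\cT}=R$, and the CPD
is unique and can be found algebraically.
\end{theorem}

A single small set of dependent columns in $\bC$ makes $n$ large. It is therefore natural to try
$m:=R-r_{\bC}+2$ instead. For this $m$, the weaker condition $(\mathrm U_m)$ is known to give uniqueness
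of the factor $\bC$ \cite{PartI}. The known proofs of uniqueness of the whole CPD from $(\mathrm U_m)$
use an additional hypothesis \cite{PartII,SD}, such as
\begin{equation}\label{eq:extra}
\max\bigl(\min(k_{\bA},k_{\bB}-1),\ \min(k_{\bA}-1,k_{\bB})\bigr)+k_{\bC}\ge R+1 .
\end{equation}
Lovitz and Petrov \cite{LP} collected these criteria and asked whether $(\mathrm U_m)$ together with
$k_{\bC}\ge2$, their \emph{Condition U}, is enough. They also proved the following criterion, for which
Sivan has recently found a polynomial-time algorithm.

\begin{theorem}[\cite{LP,Sivan}]\label{th:LP}
Let $\cT=[\bA,\bB,\bC]_R$ be real. Suppose that for every index set $S$ with $|S|\ge2$, the ranks of the
three submatrices with columns in $S$ add up to at least $2|S|+2$. Then $r_{\cT}=R$, and the CPD is unique
and can be found in polynomial time.
\end{theorem}

Theorem \ref{th:LP} requires $R\le I+J-m$. For generic factor matrices more is known. Kothari, Moitra,
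and Wein \cite{KMW} reach $R=(1-\varepsilon)(J+K)$ in polynomial time when $I\le J\le K=O(J)$ and
$I\to\infty$. Ranks of order $IJ$ are reached by Theorem \ref{th:DL}, but a count of rows and columns
in $(\mathrm C_m)$ limits it, for fixed $m$ and $I,J\to\infty$, to
\begin{equation}\label{eq:oldrange}
R\le\bigl((m!)^{-1/m}+o(1)\bigr)IJ .
\end{equation}
For $m=2$, where the method goes back to \cite{DeL06}, Johnston, Lovitz, and Vijayaraghavan \cite{JLV}
proved success for $R\le(\frac14-o(1))IJ$. Dastidar, Weicht, and Wein \cite{DWW} improved $\frac14$ to
$\frac12$ and showed that the method fails beyond $1/\sqrt2$. Variants with polynomials of higher degree
were developed in \cite{DL17,TV}. To our knowledge, bounded degree was known to reach
$(1-\varepsilon)IJ$ only for a different task, namely certifying that a generic subspace contains
\emph{no} rank-$1$ matrix \cite{DJL}; see the discussion in \cite{DWW}.

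\subsection{New results}
Our first theorem needs neither the $k$-rank in Theorem \ref{th:DL} nor a hypothesis like
\eqref{eq:extra}. Part (i) answers the question of Lovitz and Petrov.

\begin{theorem}\label{th:main}
Let $\cT=[\bA,\bB,\bC]_R$ and $m:=R-r_{\bC}+2$. Suppose that $k_{\bC}\ge2$ and that $(\mathrm U_m)$ holds.
Then
\begin{itemize}
\item[\textup{(i)}] $r_{\cT}=R$ and the CPD of $\cT$ is unique;
\item[\textup{(ii)}] for $\FF=\CC$, the CPD can be found algebraically, in $m^{O(R)}(IJK)^{O(1)}$
operations.
\end{itemize}
\end{theorem}

The hypothesis $k_{\bC}\ge2$ is necessary for uniqueness, and $m$ cannot be lowered
(Example \ref{ex:sharp}). To control the cost we extend $(\mathrm C_m)$ to a family of conditions. Let
$\fI_m\subseteq\CC[d_1,\dots,d_R]$ be the ideal generated by the $m\times m$ minors of $\bM(\bd)$.

\begin{definition}
Let $D\ge m$. Condition $(\mathrm C_{m,D})$ holds if any $D-1$ or fewer columns of $\bA$ are linearly
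independent, the same is true of $\bB$, and $d^S\in\fI_m$ for every $S$ with $|S|=D$.
\end{definition}

\begin{theorem}\label{th:CmD}
Let $\cT=[\bA,\bB,\bC]_R$ and $m:=R-r_{\bC}+2$. Suppose that $k_{\bC}\ge2$ and that $(\mathrm C_{m,D})$
holds. Then $r_{\cT}=R$, and the CPD is unique and can be found algebraically in $(IJ)^{O(mD)}K^{O(1)}$
operations.
\end{theorem}

A bounded $D$ turns out to suffice almost up to the trivial bound $r_{\cT}\le IJ$.

\begin{theorem}\label{th:generic}
Let $m\ge2$, $0<\varepsilon<1$, and $D:=\lceil3m^2/\varepsilon\rceil$. Suppose that $\min(I,J)\ge D$ and
\[
R\le(1-\varepsilon)IJ .
\]
Then generic $\bA,\bB$ have the following property. For \emph{every} $\bC$ with $k_{\bC}\ge2$ and
$r_{\bC}\ge R-m+2$, the tensor $[\bA,\bB,\bC]_R$ has rank $R$, and its CPD is unique and can be found
algebraically in $(IJ)^{O(m^3/\varepsilon)}K^{O(1)}$ operations.
\end{theorem}

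Thus, for each fixed $m$, the constant in \eqref{eq:oldrange} is raised to the optimal value $1$, in
polynomial time. Merging two modes and taking $m=2$ gives a result for order four.

\begin{corollary}
If $n\ge12/\varepsilon$ and $R\le(1-\varepsilon)n^2$, then the CPD of a sum of $R$ generic rank-$1$
tensors of size $n\times n\times n\times n$ can be found in $n^{O(1/\varepsilon)}$ operations.
\end{corollary}

In view of Theorem \ref{th:LP}, one would like polynomial time in Theorem \ref{th:main} itself. This
fails already for $m=2$.

\begin{theorem}\label{th:hard}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm in the bit model computes the CPD
of all integer tensors $[\bA,\bB,\bC]_R$ whose factor matrices are rational and satisfy $r_{\bC}=R$ and
$(\mathrm U_2)$ over $\CC$.
\end{theorem}

The conditions are related as follows, where $n\ge m$:
\begin{equation}\label{eq:scheme}
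(\mathrm C_m)\Leftrightarrow(\mathrm C_{m,m}),\qquad
(\mathrm C_{n,D})\Rightarrow(\mathrm C_{m,D})\Rightarrow(\mathrm U_m).
\end{equation}
Indeed, by the Binet-Cauchy formula, the coefficients of the $m\times m$ minors of $\bM(\bd)$ at the
monomials $d^S$ form the matrix in $(\mathrm C_m)$, and its columns are nonzero only if
$k_{\bA},k_{\bB}\ge m$. Next, $\fI_n\subseteq\fI_m$ by Laplace expansion. Finally, if $(\mathrm C_{m,D})$
holds and $r_{\bM(\bd)}<m$, then all $d^S$ with $|S|=D$ vanish. So $\omega(\bd)<D$, and hence
$r_{\bM(\bd)}=\omega(\bd)$.

It follows that Theorem \ref{th:main} contains Theorem \ref{th:DL}. It does not contain
Theorem \ref{th:LP}, which allows all three $k$-ranks to be small.

\subsection{Organization}
In \S\ref{sec:split} we show that two suitable slice mixtures of low rank yield a new matrix in the span
of the $\ba_i\bb_i^T$. In \S\ref{sec:ideals} we compute such mixtures by GEVD, bound the size of the
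pencils, and verify $(\mathrm C_{m,D})$ for generic factor matrices. In \S\ref{sec:overall} we present
the algorithm, prove the theorems, and give examples.

\subsection{Link with \cite{DL14}}
Two ideas come from \cite{DL14}: low-rank slice mixtures are located through the minors of the slices, and
pairs of them are selected by a rank test \cite[Lemma 4.4]{DL14}. Multiplying the minors by monomials is
the approach of \cite{DL17,TV}. In \cite{DL14} the reduction to $k_{\bC}=r_{\bC}$ makes the set of low-rank
mixtures finite, at the price of discarding slices. We keep all slices, allow this set to have positive
dimension, and \emph{add} slices until the third factor matrix is invertible.

\section{Splitting of low-rank slice mixtures}\label{sec:split}
We use the following immediate consequences of $(\mathrm U_m)$: the map $\bd\mapsto\bM(\bd)$ is injective,
$\min(k_{\bA},k_{\bB})\ge m$, and
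\begin{equation}\label{eq:weight}
r_{\bM(\bd)}\le m-1\ \Longrightarrow\ \omega(\bd)=r_{\bM(\bd)} .
\end{equation}

\subsection{The splitting operation}
Let $\bX,\bX'$ be $I\times J$ matrices such that
$\rng[\bX\ \bX']=\bX\ker(\bX')\oplus\rng(\bX')$. We denote by $\sigma(\bX,\bX')$ the matrix obtained by
projecting the columns of $\bX$ onto the first summand along the second. It depends only on $\bX$ and $\bX'$.

\begin{lemma}\label{lem:split}
Let $\bX=\bM(\bd)$ and $\bX'=\bM(\bd')$, where $\bd,\bd'$ have supports $S,S'$. Suppose that the vectors
$\ba_i$, $i\in S\cup S'$, are linearly independent, and that so are the corresponding $\bb_i$. Then
$[\bX\ \bX']$ and $[\bX^T\ \bX'^T]$ have rank $|S\cup S'|$, and
$\sigma(\bX,\bX')=\bM(\bd|_{S\setminus S'})$.
\end{lemma}
\begin{proof}
The numbers $\bb_i^T\by$, $i\in S\cup S'$, can be prescribed freely by the choice of $\by$. Hence the ranges
of $\bX$ and $\bX'$ are spanned by the $\ba_i$ with $i\in S$ and $i\in S'$, respectively, and similarly for
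the transposes. Moreover, $\ker(\bX')=\{\by:\bb_i^T\by=0,\ i\in S'\}$, so
$\bX\ker(\bX')=\spn\{\ba_i:i\in S\setminus S'\}$. The projection therefore fixes $\ba_i$ for
$i\in S\setminus S'$ and annihilates it for $i\in S'$.
\end{proof}

The next lemma lets us check the hypothesis of Lemma \ref{lem:split} without knowing $\bA$ and $\bB$.

\begin{lemma}\label{lem:test}
Let $(\mathrm U_m)$ hold over $\CC$, and let $\bX=\bM(\bd)$ and $\bX'=\bM(\bd')$ have rank at most $m-1$. If
$[\bX\ \bX']$ and $[\bX^T\ \bX'^T]$ have rank at most $m$, then the supports of $\bd,\bd'$ satisfy
$|S\cup S'|\le m$.
\end{lemma}
\begin{proof}
By \eqref{eq:weight}, $|S|,|S'|\le m-1$. Hence the $\ba_i$ with $i\in S\cup S'$ span $\rng[\bX\ \bX']$, and the
$\bb_i$ span $\rng[\bX^T\ \bX'^T]$. Suppose that $S\cup S'$ contains $m+1$ indices, and let $\bA_0,\bB_0$
consist of these columns. Both matrices have rank and $k$-rank $m$. Their kernels are therefore spanned by
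vectors $\boldsymbol\alpha,\boldsymbol\beta$ without zero entries. Choose $\bz$ without zero entries such
that $\boldsymbol\beta^T\bz=0$, that is, $\bz\in\rng(\bB_0^T)$. Put $u_i:=\alpha_i/z_i$. The $m$-dimensional
space $\rng(\Diag(\mathbf u)\bB_0^T)$ contains $\boldsymbol\alpha$. So $\bA_0\Diag(\mathbf u)\bB_0^T$ has rank
$m-1$, while $\omega(\mathbf u)=m+1$. This contradicts $(\mathrm U_m)$.
\end{proof}

\subsection{Vectors of minimal support}
A nonzero vector $\bd$ of a subspace $Y\subseteq\FF^R$ is \emph{minimal} if every vector of $Y$ whose support
is contained in that of $\bd$ is a multiple of $\bd$.

\begin{lemma}\label{lem:progress}
Let $k_{\bC}\ge2$, $m=R-r_{\bC}+2$, and $\rng(\bC^T)\subseteq Y\subsetneq\FF^R$. Then $Y$ contains minimal
vectors $\bd,\bd'$, with supports $S,S'$, such that
\[
|S|,|S'|\le m-1,\qquad|S\cup S'|\le m,\qquad\bd|_{S\setminus S'}\notin Y .
\]
\end{lemma}
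\begin{proof}
Let the rows of a $\kappa\times R$ matrix $\bG$ be a basis of $Y$, so $r_{\bC}\le\kappa<R$. The rows of $\bC$
are combinations of those of $\bG$, whence $k_{\bG}\ge2$. After row operations and renumbering,
$\bG=[\mathbf I_\kappa\ \bG_0]$. Column $\kappa+1$ is not a multiple of a unit vector, so it has nonzero entries in
two rows, say the first two. Let $\bd,\bd'$ be these rows.

A vector of $Y$ is determined by its first $\kappa$ entries, so $\bd$ and $\bd'$ are minimal. Also
$|S|,|S'|\le R-\kappa+1$ and $|S\cup S'|\le R-\kappa+2$. The vector $\bd|_{S\setminus S'}$ agrees with $\bd$ in
the first $\kappa$ entries but not in entry $\kappa+1$. Hence it is not in $Y$.
\end{proof}

\section{Ideals generated by minors}\label{sec:ideals}
\subsection{Zeros as generalized eigenvalues}
Let $\cR=\CC[x_1,\dots,x_\kappa]$ with $\kappa\ge2$, and let $\fa\subset\cR$ be a homogeneous ideal. We write
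$\cR_n$ and $\fa_n$ for the parts of degree $n$, and $L:=\dim\cR_n$. For linear forms $h,\ell$, multiplication
defines a rectangular pencil
\begin{equation}\label{eq:pencil}
h-\lambda\ell:\ \cR_{n-1}\longrightarrow\cR_n/\fa_n .
\end{equation}
Its matrices are obtained from generators of $\fa$ by linear algebra. Choose a regular square subpencil of
maximal size, and let $\Lambda(h)$ be its set of finite eigenvalues. Then $|\Lambda(h)|\le L$, and $\Lambda(h)$
contains every $\lambda$ at which \eqref{eq:pencil} has less than its generic rank.

Solving polynomial systems by eigenvalues is classical, also when there are components of positive dimension
(see \cite{Canny}). We need a version that keeps track of the degree.

\begin{definition}
Let $\bw\ne\mathbf0$ be a zero of $\fa$. Let $\fp$ be the ideal of the line through $\bw$, and $\cR_{\fp}$ the
localization at $\fp$. We call $\bw$ \emph{visible in degree $n$} if there are a form $f$ and an integer $k\ge1$
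such that
\[
\deg f+k\le n,\qquad f\fp^k\subseteq\fa,\qquad f\notin\fa\cR_{\fp}.
\]
The last requirement holds in particular if $f(\bw)\ne0$.
\end{definition}

\begin{lemma}\label{lem:eig}
If $\bw$ is visible in degree $n$ and $\ell(\bw)=1$, then $h(\bw)\in\Lambda(h)$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the cokernel of \eqref{eq:pencil} as a $\CC[\lambda]$-module. Put $\lambda_0:=h(\bw)$ and
$y:=h-\lambda_0\ell\in\fp$. In $\mathcal M$ we have $yq=(\lambda-\lambda_0)\ell q$ for every $q\in\cR_{n-1}$. Hence
$u:=f\ell^{\,n-\deg f}$ satisfies
\[
(\lambda-\lambda_0)^ku=fy^k\ell^{\,n-\deg f-k}=0\quad\text{in }\mathcal M .
\]
The substitution $\lambda\mapsto h/\ell$ gives a well-defined linear map $\mathcal M\to\cR_{\fp}/\fa\cR_{\fp}$. Since
$\ell$ is a unit of $\cR_{\fp}$, the image of $u$ is nonzero. Thus $\mathcal M$ has torsion at $\lambda_0$. By the Smith
normal form, the rank of the pencil drops at $\lambda_0$.
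\end{proof}

\begin{lemma}\label{lem:solve}
Fix a finite set of zeros of $\fa$ that are visible in degree $n$. From generators of $\fa$ of degree at most $n$ one can
find algebraically a set of at most $L$ vectors that contains a nonzero multiple of each of these zeros. The cost is
polynomial in $L$ and the number of generators.
\end{lemma}
\begin{proof}
Draw $\ell$ at random and normalize the zeros by $\ell(\bw)=1$. We build sets $P_j\subset\CC^j$ of size at most $L$
that contain $(w_1,\dots,w_j)$ for each of the zeros. Take $P_1:=\Lambda(x_1)$. Given $P_{j-1}$, draw a linear form $h$
in $x_1,\dots,x_j$. With probability one it is injective on $P_{j-1}\times\Lambda(x_j)$. Let $P_j$ consist of the points of
this product at which the value of $h$ lies in $\Lambda(h)$. By Lemma \ref{lem:eig}, $P_j$ has the required properties.
Return $P_\kappa$.
\end{proof}

\subsection{Degree bounds}
In this subsection the rows of a $\kappa\times R$ matrix $\bG$ are a basis of a subspace $Y\subseteq\CC^R$, with
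$\kappa\ge2$, and $\bW(\bx):=\bM(\bG^T\bx)$. We fix a minimal vector $\bG^T\bw$ of $Y$. Its support is $S$, and we
assume that $r:=|S|\le m-1$.

\begin{lemma}\label{lem:visU}
Let $(\mathrm U_m)$ hold. Let $\fa$ be generated by the forms $g_j:=\det(\bP_j^T\bW(\bx)\bQ_j)$, $1\le j\le\kappa-1$,
where $\bP_j,\bQ_j$ are random matrices with $r+1$ columns. With probability one, $\bw$ is visible in degree
$(\kappa-1)r+1$.
\end{lemma}
\begin{proof}
Let $Z\subseteq\mathbb P^{\kappa-1}$ be the set where $\bW(\bx)$ has rank at most $r$. If $\bx\in Z$ is close to $\bw$, then
the support of $\bG^T\bx$ contains $S$, and by \eqref{eq:weight} it equals $S$. By minimality, $\bw$ is an isolated point
of $Z$.

At a fixed point outside $Z$, a random $g_j$ is nonzero with probability one. By induction on $j$, the components of
$\{g_1=\dots=g_j=0\}$ that are not contained in $Z$ have dimension at most $\kappa-1-j$. So the zero set of $\fa$ is the
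union of $Z$ and a finite set, and $\bw$ is isolated in it.

Let the linear forms $y_1,\dots,y_{\kappa-1}$ generate $\fp$, and write $g_j=\sum_kg_{jk}y_k$ with forms $g_{jk}$ of degree
$r$. Put $f:=\det(g_{jk})$. By Cramer's rule, $f\fp\subseteq\fa$. We now apply Wiebe's lemma \cite[Corollary 2.3.10]{BH}.
It states that if the $y_k$ are a regular system of parameters of a regular local ring and the $g_j=\sum_kg_{jk}y_k$ are a
system of parameters, then $\det(g_{jk})$ generates the socle of the quotient by the $g_j$, and so is nonzero there. As $\bw$
is isolated, the $g_j$ are a system of parameters of $\cR_{\fp}$. Hence $f\notin\fa\cR_{\fp}$.
\end{proof}

Under $(\mathrm C_{m,D})$ the degree does not depend on $\kappa$.

\begin{lemma}\label{lem:visC}
Let $(\mathrm C_{m,D})$ hold, and let $\fa$ be generated by all $(r+1)\times(r+1)$ minors of $\bW(\bx)$. Then $\bw$ is
visible in degree $(r+1)D$.
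\end{lemma}
\begin{proof}
We first prove a claim about monomials $\mu$ in $d_1,\dots,d_R$.

\emph{Suppose that $\mu$ involves exactly $s$ variables, has degree at least $D$ in the variables outside $S$, and
contains each variable in $S$ with exponent at least $D+1-s$. Then $\mu\in\fI_{r+1}$.}

If $s\ge D$, then $\mu\in\fI_m\subseteq\fI_{r+1}$ by $(\mathrm C_{m,D})$. We proceed by downward induction on $s$. Let $s<D$,
and let $E$ be the set of indices occurring in $\mu$. The variables in $S$ have exponent at least $2$, and so does some $d_j$
with $j\notin S$. Put $S_0:=S\cup\{j\}$.

The vectors $\ba_i$, $i\in E$, are linearly independent. So there is a matrix $\bP$ with $r+1$ columns such that $\bP^T$ maps
the $\ba_i$, $i\in S_0$, to the unit vectors and annihilates the $\ba_i$, $i\in E\setminus S_0$. Choose $\bQ$ in the same way
for $\bB$. By the Binet-Cauchy formula,
\[
\det(\bP^T\bM(\bd)\bQ)=d^{S_0}+\sum_{|S'|=r+1,\ S'\not\subseteq E}\gamma_{S'}d^{S'}\ \in\ \fI_{r+1}
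\]
for some scalars $\gamma_{S'}$. Thus $\mu$ is congruent modulo $\fI_{r+1}$ to a combination of the monomials
$\mu\,d^{S'}/d^{S_0}$. Each of them involves all variables of $\mu$ and at least one more. Its degree outside $S$ is not
smaller than that of $\mu$, and each exponent in $S$ is smaller by at most one. The induction hypothesis applies, and the
claim follows.

In particular, $(d^S)^D\,(d_j:j\notin S)^D\subseteq\fI_{r+1}$. Substitute $\bd=\bG^T\bx$. The ideal $\fI_{r+1}$ is mapped into
$\fa$. By minimality, the linear forms $d_j$, $j\notin S$, vanish simultaneously only on the line through $\bw$, so they
generate $\fp$. The monomial $(d^S)^D$ becomes a form $f$ of degree $rD$ with $f(\bw)\ne0$ and $f\fp^D\subseteq\fa$.
\end{proof}

\subsection{Generic factor matrices}
The next proposition is the key to Theorem \ref{th:generic}. Its idea is that generic rank-$1$ matrices are
interchangeable, so a single monomial missing from $\fI_m$ forces many monomials to be missing in a larger configuration.
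Counting arguments of a related kind are used in \cite{JLV,DJL}.

\begin{proposition}\label{prop:generic}
Let $m\le D\le\min(I,J)$ and $R\le(1-3m^2/D)IJ$. Then $(\mathrm C_{m,D})$ holds for generic $\bA,\bB$.
\end{proposition}
\begin{proof}
The independence of the columns is clear, and there is nothing else to prove if $R<D$. Order the $D$-element index sets
lexicographically. Call such a set $S$ \emph{exceptional} for $(\bA,\bB)$ if
\[
d^S\notin(\fI_m)_D+\spn\{d^{S'}:S'>S\}.
\]
This is decided by the ranks of two matrices whose entries are polynomials in $\bA,\bB$. Hence the family of exceptional sets
is the same for all $(\bA,\bB)$ in a nonempty Zariski open set $\Omega$. If the family is empty, then downward induction on $S$
gives $d^S\in\fI_m$ for all $S$, as required. Suppose that it contains a set $S=\{s_1<\dots<s_D\}$.

Put $N:=IJ$. Choose $\widetilde\bA,\widetilde\bB$ with $N$ columns such that the matrices
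$\widetilde\ba_i\widetilde\bb_i^T$ are a basis of $\CC^{I\times J}$, and such that for every increasing map
$\iota:\{1,\dots,R\}\to\{1,\dots,N\}$ the columns selected by $\iota$ form a pair in $\Omega$. This is possible because we
impose finitely many nonempty open conditions. Let $\widetilde\fI_m\subset\CC[d_1,\dots,d_N]$ be the corresponding ideal of
minors, and let $H$ be the dimension of the degree-$D$ part of $\CC[d_1,\dots,d_N]/\widetilde\fI_m$.

\emph{Lower bound on $H$.} Every set $\iota(S)$ is exceptional for $(\widetilde\bA,\widetilde\bB)$. Otherwise we could set the
variables outside the image of $\iota$ to zero, and since $\iota$ preserves the lexicographic order, $S$ would not be exceptional
for the selected pair. The monomials of exceptional sets are linearly independent modulo $\widetilde\fI_m$, as one sees from the
smallest set occurring in a relation. The sets $\iota(S)$ include all $\{s_1+t_1,\dots,s_D+t_D\}$ with
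$0\le t_1\le\dots\le t_D\le N-R$. Therefore
\begin{equation}\label{eq:lower}
H\ge\binom{N-R+D}{D}\ge\frac{(N-R)^D}{D!}\ge\frac1{D!}\Bigl(\frac{3m^2N}{D}\Bigr)^D .
\end{equation}

\emph{Upper bound on $H$.} Up to a linear change of variables, $\widetilde\fI_m$ is the ideal of $m\times m$ minors of an
$I\times J$ matrix $\bX$ of indeterminates. This ideal is prime \cite[Theorem 2.11]{BV}. So it is the kernel of the substitution
$\bX=\bP\bQ^T$, where $\bP$ and $\bQ$ are matrices of indeterminates with $m-1$ columns. Forms of degree $D$ are mapped to forms
of bidegree $(D,D)$. Using $D\le\min(I,J)$ and $D!>(D/3)^D$, we obtain
\[
H\le\binom{(m-1)I+D-1}{D}\binom{(m-1)J+D-1}{D}\le\frac{(mI)^D(mJ)^D}{(D!)^2}
<\frac1{D!}\Bigl(\frac{3m^2N}{D}\Bigr)^D .
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\section{Overall results and algorithm}\label{sec:overall}
\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{th:main} \textup{(i)}]
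Let $\cT=[\bar\bA,\bar\bB,\bar\bC]_{\bar R}$ be a CPD, so $\bar R\le R$. The matrices $\bar\ba_i\bar\bb_i^T$ are linearly
independent by minimality, and the $\ba_i\bb_i^T$ are so by $(\mathrm U_m)$. Hence $\bC$ and $\bar\bC$ have the same range,
namely the span of the mode-$3$ fibers of $\cT$. We may thus assume that $K=r_{\bC}=r_{\bar\bC}\ge2$. Append $R-\bar R$ terms with
$\bar\ba_i=\mathbf0$, $\bar\bb_i=\mathbf0$, and $\bar\bc_i\ne\mathbf0$.

\emph{Step 1: the third factor matrices agree.} This step is known \cite{PartI} and amounts to Kruskal's permutation lemma
\cite{Kruskal}. We include the argument to cover all fields. For a subspace $F\subseteq\FF^K$, let $\nu(F)$ and $\bar\nu(F)$ count
the columns of $\bC$ and $\bar\bC$ in $F$. We show, by downward induction on the dimension, that $\nu(F)\ge\bar\nu(F)$ for every
proper subspace $F$ spanned by columns of $\bar\bC$.

Let $F$ be a hyperplane with normal vector $\bx$. Then the rank of $\bM(\bC^T\bx)$ is at most
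$\omega(\bar\bC^T\bx)\le R-K+1=m-1$. By \eqref{eq:weight}, $\omega(\bC^T\bx)\le\omega(\bar\bC^T\bx)$, as required.

Let $\dim F\le K-2$, and let $F_1,\dots,F_s$ be the distinct spaces $F+\spn\{\bar\bc_i\}$ with $\bar\bc_i\notin F$. Then $s\ge2$,
any two of them meet in $F$, and together they contain all columns of $\bar\bC$. Hence
\[
(s-1)\nu(F)\ge\sum_j\nu(F_j)-R\ge\sum_j\bar\nu(F_j)-R=(s-1)\bar\nu(F).
\]

Apply the result to lines. Both matrices have $R$ nonzero columns, so they agree up to order and scaling. We may assume that
$\bar\bC=\bC$.

\emph{Step 2: the other factors agree.} Put $\bar\bM(\bd):=\bar\bA\Diag(\bd)\bar\bB^T$ and
$Y:=\{\bd:\bM(\bd)=\bar\bM(\bd)\}$. This subspace contains $\rng(\bC^T)$. Suppose that $Y\ne\FF^R$. Take $\bd,\bd'$ from
Lemma \ref{lem:progress}, and put $\bX:=\bM(\bd)=\bar\bM(\bd)$ and $\bX':=\bM(\bd')=\bar\bM(\bd')$.

Since $|S\cup S'|\le m$, Lemma \ref{lem:split} applies to $\bA,\bB$. In particular, $\rng[\bX\ \bX']$ has dimension $|S\cup S'|$.
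This range lies in the span of the $\bar\ba_i$, $i\in S\cup S'$, so these vectors are linearly independent. The same holds for the
$\bar\bb_i$. Thus Lemma \ref{lem:split} applies to $\bar\bA,\bar\bB$ as well, and
\[
\bM(\bd|_{S\setminus S'})=\sigma(\bX,\bX')=\bar\bM(\bd|_{S\setminus S'}).
\]
This contradicts $\bd|_{S\setminus S'}\notin Y$. So $Y=\FF^R$, and $\bar\ba_i\bar\bb_i^T=\ba_i\bb_i^T\ne\mathbf0$ for all $i$. In
particular, no terms were appended.
\end{proof}

\subsection{Algorithm 1}
The algorithm enlarges the span of the slices until it equals $V:=\spn\{\ba_i\bb_i^T\}$.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1} (Computation of $V$, then of $\bA$, $\bB$, and $\bC$)
\smallskip\hrule\smallskip
\noindent\textbf{Input:} $\cT$ and $R$ as in Theorem \ref{th:main} (ii), or $\cT$, $R$, and $D$ as in Theorem \ref{th:CmD}.\\
\textbf{Output:} The factor matrices of the CPD of $\cT$.
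\begin{enumerate}\itemsep1pt
\item Let $W$ be the span of the frontal slices of $\cT$, and set $m:=R-\dim W+2$.
\item[] \textbf{Phase 1 (based on Lemmas \ref{lem:solve}--\ref{lem:visC}):} find low-rank matrices in $W$.
\item Choose a basis $\bW_1,\dots,\bW_\kappa$ of $W$, and set $\bW(\bx):=\sum_kx_k\bW_k$.
\item For $r=1,\dots,m-1$, apply Lemma \ref{lem:solve} with the ideal and degree of Lemma \ref{lem:visU} or, if $D$ is given, of
Lemma \ref{lem:visC}.\hfill(GEVD)
\item Let $\mathcal F$ consist of the nonzero matrices $\bW(\bx)$ of rank at most $m-1$, where $\bx$ runs over the vectors found. If
$\kappa=R$, go to step 7.
\item[] \textbf{Phase 2 (based on Lemmas \ref{lem:split}--\ref{lem:progress}):} enlarge $W$.
\item For all $\bX,\bX'\in\mathcal F$ such that $[\bX\ \bX']$ and $[\bX^T\ \bX'^T]$ have rank at most $m$, add $\sigma(\bX,\bX')$
to $W$.
\item Return to step 2.
\item[] \textbf{Phase 3:} find the factor matrices.
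\item Pick $R$ pairwise nonproportional rank-$1$ matrices in $\mathcal F$ and factor them as $\ba_i\bb_i^T$.
\item Solve the linear system $\cT=[\bA,\bB,\bC]_R$ for $\bC$.
\end{enumerate}
\hrule\medskip

\begin{proof}[Proof of Theorem \ref{th:main} \textup{(ii)} and Theorem \ref{th:CmD}]
By \eqref{eq:scheme}, $(\mathrm U_m)$ holds in both cases, and uniqueness follows from Theorem \ref{th:main} (i). We claim that
throughout the algorithm $W=\bM(Y)$ for a subspace $Y\supseteq\rng(\bC^T)$. This holds at the start, with equality, so step 1
computes the correct $m$.

Suppose that the claim holds at step 2. By Lemmas \ref{lem:solve}--\ref{lem:visC}, $\mathcal F$ contains a nonzero multiple of
$\bM(\bd)$ for every minimal $\bd\in Y$ with $\omega(\bd)\le m-1$. By Lemmas \ref{lem:test} and \ref{lem:split}, each matrix added in
step 5 is defined and lies in $V$. So the claim is preserved.

If $\kappa<R$, then the pair from Lemma \ref{lem:progress} passes the test in step 5 and yields a matrix outside $W$. Hence step 2 is
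executed at most $m-1$ times. When $\kappa=R$, the minimal vectors are the multiples of the unit vectors, so $\mathcal F$ contains a
multiple of each $\ba_i\bb_i^T$. By \eqref{eq:weight}, $V$ contains no other rank-$1$ matrices. Thus Phase 3 returns the CPD.

It remains to bound the cost. We have $m\le R\le IJ$, $\kappa\le R$, and $|\mathcal F|\le mL$, where $L$ is the largest $\dim\cR_n$
that occurs. With Lemma \ref{lem:visU} there are fewer than $R$ generators, and
\[
\dim\cR_n=\binom{(\kappa-1)(r+1)+1}{\kappa-1}\le\bigl(3(m+1)\bigr)^{R}.
\]
With Lemma \ref{lem:visC} there are at most $(IJ)^m$ generators, and $\dim\cR_n\le R^{mD}$. Each generator is a determinant of order at
most $m$ and can be expanded in $m!\,(LIJ)^{O(1)}$ operations. The stated bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Since $3m^2/D\le\varepsilon$, Proposition \ref{prop:generic} gives $(\mathrm C_{m,D})$ for generic $\bA,\bB$. This condition does not
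involve $\bC$. By \eqref{eq:scheme} it implies $(\mathrm C_{m',D})$ for $m':=R-r_{\bC}+2\le m$. Apply Theorem \ref{th:CmD}.
\end{proof}

\subsection{Discussion of working conditions}
We now show that $(\mathrm U_2)$ alone does not make the problem tractable. We encode a subset-sum problem in a rank-$1$ matrix hidden in
a linear space. Then we enlarge the space until it is spanned by its rank-$1$ matrices, all the others being known.

\begin{proof}[Proof of Theorem \ref{th:hard}]
Valiant and Vazirani \cite{VV} proved that $\mathrm{NP}=\mathrm{RP}$ if one can find, in randomized polynomial time, the satisfying
assignment of every Boolean circuit that has exactly one. Take such a circuit with NAND gates. A gate with inputs $a,b$ and output $c$ is
described by the equation $a+b+2c+s=3$ in $0/1$ variables, where the new variable $s$ is determined by $a,b$. Add the equation that the
output of the circuit is $1$, multiply the $j$-th equation by $10^j$, and sum. No carries occur. We get an equation
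$\sum_{i=1}^n\alpha_i\xi_i=\beta$ with exactly one solution $\boldsymbol\xi\in\{0,1\}^n$. Numbering the output first, we have $\xi_1=1$.

\emph{Step 1: hiding the solution.} Let $W_0$ be the space of matrices $[\bX\ \bv]$, with rows indexed by $0,\dots,n$, in which $\bX$ is
symmetric and
\[
X_{ii}=X_{0i},\qquad v_i=\beta X_{0i}\quad(1\le i\le n),\qquad v_0=\sum_{i=1}^n\alpha_iX_{0i}.
\]
The entries $X_{00}$ and $X_{ij}$, $i<j$, are free coordinates. Let $\bE$ and $\bN_{ij}$ be the corresponding basis matrices. Each
$\bN_{ij}$ vanishes outside rows $i$ and $j$.

Let $[\bX\ \bv]\in W_0$ have rank $1$. Then $\bX=\bx\bx^T\ne\mathbf0$ with $x_i^2=x_0x_i$. After scaling, $x_0=1$ and all
$x_i\in\{0,1\}$. Also $\bv=v_0\bx$. So either $x_1=\dots=x_n=0$, or $\sum_i\alpha_ix_i=v_0=\beta$. Up to scaling, $W_0$ therefore contains
exactly two rank-$1$ matrices: $\bE$, and a matrix $\boldsymbol\Theta$ whose first column is $(1,\boldsymbol\xi)$. Since $\xi_1=1$, the
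matrices $\bE$, $\boldsymbol\Theta$, and $\bN_{ij}$ with $(i,j)\ne(0,1)$ are a basis of $W_0$.

\emph{Step 2: adding rank-$1$ matrices.} For each $\bN=\bN_{ij}$ with $(i,j)\ne(0,1)$, write $\bN=\bx_1\by_1^T+\bx_2\by_2^T$ with integer
vectors. Add nine new rows and nine new columns, with unit vectors $\bp_g$ and $\bq_g$, $g\in\mathbb Z_3^2$, and pad all earlier matrices
with zeros. With $\delta_1=(1,0)$ and $\delta_2=(0,1)$, define the \emph{group} of $\bN$ to be the $18$ rank-$1$ matrices
\[
(\bx_1+\bp_{g+\delta_1}-\bp_g)(\by_1+\bq_g-\bq_{g-\delta_2})^T,\qquad
(\bx_2+\bp_{g+\delta_2}-\bp_g)(\by_2+\bq_{g-\delta_1}-\bq_g)^T .
\]
They correspond to the edges of the $3\times3$ grid on a torus. The new rows are the vertices, and column $g$ is the face with corners
$g$, $g+\delta_1$, $g+\delta_2$, $g+\delta_1+\delta_2$.

Consider a linear combination of the group and its $9\times9$ block in the new rows and columns. The entry of a vertex and a face is zero
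unless the vertex is a corner of the face. At a corner it is, up to sign, the difference between the coefficients of the two sides of the
face that meet there. Hence the block vanishes if and only if the $18$ coefficients are equal. The terms $\bx_k\bq_g^T$ and $\bp_g\by_k^T$
then cancel as well, so the sum of the group is $9\bN$.

All row and column sums of the block are zero. If the block has rank $1$, then its support is a rectangle with at least two vertices and at
least two faces. In this grid, two faces with two common corners share exactly the endpoints of one edge, and these endpoints lie on no third
common face. Because of the zero sums, the block is then a multiple of the block of that edge.

\emph{Step 3: verification of $(\mathrm U_2)$.} Let the matrices $\ba_i\bb_i^T$ be $\bE$, $\boldsymbol\Theta$, and the members of all
groups. Suppose that $\bZ=\bM(\bd)$ has rank at most $1$. Its part in the new rows and columns is block diagonal, so at most one block is
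nonzero. By Step 2 there are a group member $\mathbf H$ and a scalar $\tau$ such that the coefficients of $\bZ_0:=\bZ-\tau\mathbf H$ are
constant on every group. In particular, $\bZ_0\in W_0$.

If $\tau\ne0$, then $\bZ$ and $\tau\mathbf H$ are rank-$1$ matrices that share a new row and a new column meeting in a nonzero entry. So they
are equal, and $\bZ_0=\mathbf0$. If $\tau=0$, then $\bZ_0$ is a multiple of $\bE$ or of $\boldsymbol\Theta$. In both cases the basis found in
Step 1 shows that $\omega(\bd)\le1$. Thus $(\mathrm U_2)$ holds.

Let $\cT$ have as slices $\bE$, $\bN_{01}$, and the members of all groups. This integer tensor is constructed in polynomial time without
knowledge of $\boldsymbol\xi$. Its slices are as many as the $\ba_i\bb_i^T$ and span the same space. So $\cT=[\bA,\bB,\bC]_R$ with an
invertible rational matrix $\bC$. Its unique CPD reveals $\boldsymbol\Theta$, and hence $\boldsymbol\xi$.
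\end{proof}

\subsection{Examples}
\begin{example}\label{ex:sharp}
The value of $m$ in Theorem \ref{th:main} cannot be lowered for any $2\le K\le R$. We use Vandermonde matrices, in the spirit of Derksen's
examples for Kruskal's inequality \cite{Derksen}. Let $t_1,\dots,t_{2R}$ be distinct numbers and
$\gamma_j:=\prod_{l\ne j}(t_j-t_l)^{-1}$. Then $\sum_j\gamma_jt_j^k=0$ for $0\le k\le2R-2$. Let $\ba_j,\bb_j,\bc_j$ be the vectors
$(1,t_j,t_j^2,\dots)^T$ of lengths $R$, $m-1=R-K+1$, and $K$. Then
\[
\sum_{j\le R}\gamma_j\,\ba_j\circ\bb_j\circ\bc_j=-\sum_{j>R}\gamma_j\,\ba_j\circ\bb_j\circ\bc_j .
\]
These are two different decompositions with $R$ terms. In the first one, $k_{\bC}=r_{\bC}=K$ and
$r_{\bM(\bd)}=\min(\omega(\bd),m-1)$ for all $\bd$.
\end{example}

\begin{example}
Let $I=J=n$ be large, $R=\lfloor0.99\,n^2\rfloor$, and $K=R-2$. Let $\bA,\bB$ be generic and
\[
\bC=\bQ\,[\,\mathbf I_K\ \ \ \be_1+\be_2\ \ \ \be_1+\dots+\be_K\,],
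\]
where $\bQ$ is an unknown invertible matrix. Here $k_{\bC}=2$ and $m=4$. Theorem \ref{th:DL} would require $\bA$ and $\bB$ to have full column
rank. Condition \eqref{eq:extra}, the hypothesis of Theorem \ref{th:LP}, and $(\mathrm C_4)$ all fail. By Theorem \ref{th:generic}, the CPD is
unique and Algorithm 1 finds it in polynomial time. Among the matrices found in Phase 1 are multiples of
$\bX_i=\ba_i\bb_i^T+\ba_{R-1}\bb_{R-1}^T+\ba_R\bb_R^T$, $i=1,2$. Phase 2 then adds $\sigma(\bX_1,\bX_2)=\ba_1\bb_1^T$ to the span of the slices.
\end{example}

\section{Conclusion}
Condition U implies uniqueness of the CPD over every field, and over $\CC$ it allows a reduction to GEVD. The reduction cannot be made
polynomial in the bit model unless $\mathrm{NP}=\mathrm{RP}$. For generic $\bA,\bB$ and bounded $R-r_{\bC}$ it takes polynomially many
operations up to asymptotically maximal rank.

Two questions on complexity are not settled here. Our exponent grows with $m$, and we do not know whether $(\mathrm C_m)$ allows a
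polynomial-time algorithm for unbounded $m$. We also do not know whether the dependence on $\varepsilon$ in Theorem \ref{th:generic} can be
made polynomial. The pencils in Algorithm 1 are large, and we make no claim about its behavior in the presence of noise.

\end{document}
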